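\documentclass[oneside]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sN}{\mathsf N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{A criterion for equidistribution of linear forms on quadratic surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a rational quadratic form and $M$ a real linear map on whose kernel $Q$ is indefinite of rank at least three. We study the values of $M$ at the integer points of a surface $Q=a$. Outside two exceptional signatures, they are shown to be equidistributed if and only if a simple irrationality condition holds. The number of linear forms is unrestricted and $Q|_{\ker M}$ may be degenerate. In the signatures $(2,1)$ and $(2,2)$ we determine the surfaces on which this criterion remains valid. We also prove an asymptotic formula in these signatures, with an explicit second term, under a subexponential Diophantine condition which is sharp up to the value of an exponent.
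\end{abstract}
\maketitle

\section{Introduction.}

Let $Q$ be a non-degenerate quadratic form on $\R^d$ with rational coefficients, and let $a$ be a value of $Q$ at a non-zero integer vector. For a surjective linear map $M=(L_1,\dots,L_s):\R^d\to\R^s$ with $s\ge1$, and a bounded Borel set $R\subset\R^s$, put
\[
N(R,T)=\bigl|\{v\in\Z^d: Q(v)=a,\ M(v)\in R,\ \|v\|\le T\}\bigr|.
\]
A comparison with the volume of the corresponding set of real points suggests that
\begin{equation}\label{eq:main}
N(R,T)=\bigl(C_0\Vol(R)+o(1)\bigr)T^{d-s-2}\qquad(T\to\infty).
\end{equation}
We say that the values of $M$ are \emph{equidistributed} if there is $C_0>0$ such that this holds whenever $\Vol(\partial R)=0$. Our aim is to decide when that happens.

The model for such questions is the quantitative Oppenheim conjecture. There the lower bound is due to S.G. Dani and G. Margulis \cite{DM}, and the asymptotic formula to A. Eskin, G. Margulis and S. Mozes \cite{EMM1}. The signatures $(2,2)$ and $(2,1)$ are exceptional. They were treated, under polynomial Diophantine conditions, in \cite{EMM2} and by W. Kim \cite{K}. For a quadratic form $Q$ and a linear form $L$ such that no non-zero combination of $Q$ and $L^2$ is rational, A. Gorodnik \cite{G} studied density of the joint values, and J. Han, S. Lim and K. Mallahi-Karai \cite{HLM} their distribution.

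The problem on a rational surface was introduced by O. Sargent, who proved a density theorem in \cite{S1}. In \cite{S2} he proved \eqref{eq:main} under four hypotheses: $d>2s$; the form $Q|_{\ker M}$ is non-degenerate; its signature $(r_1,r_2)$ has $r_1\ge3$ and $r_2\ge1$; and no non-trivial linear combination of the $L_i$ is rational. Later quantitative work, such as \cite{GGN} and \cite{KY}, concerns almost every $M$. We know of no improvement of \cite{S2} for an individual map.

\emph{Throughout, we assume only that $Q|_{\ker M}$ is indefinite of rank at least three.} It may be degenerate. Changing the signs of $Q$ and $a$ if necessary, we write its signature as $(r_1,r_2)$ with $r_1\ge r_2\ge 1$, so that $r_1\ge2$. Let $\cP$ be the real span of $Q$ and the products $L_iL_j$. Call $(Q,M)$ \emph{irrational} if the only rational forms in $\cP$ are multiples of $Q$. A \emph{flat} is an affine subspace $v+I$ on which $Q$ is identically equal to $a$, where $v\in\Z^d$ and the \emph{direction} $I$ is a non-zero rational subspace.

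\begin{thm}\label{thm:A}
Suppose that $r_1\ge3$, or that there is no flat of dimension $d-s-2$. Then the values of $M$ are equidistributed if and only if $(Q,M)$ is irrational.
\end{thm}

\begin{rem}
This contains the theorem of \cite{S2}, and confirms the extension to degenerate kernels predicted in Remark 1.3 there. Indeed, suppose that $d>2s$ and that $(Q,M)$ is not irrational. By \eqref{eq:S} below, $\ker M$ lies in an eigenspace of a non-scalar rational matrix. This eigenspace has dimension greater than $d/2$, so it equals its Galois conjugates and is rational. Hence some non-trivial combination of the $L_i$ is rational.
\end{rem}

\begin{rem}
The hypothesis $d>2s$ cannot simply be deleted from \cite{S2}. Take a non-degenerate indefinite integral form $q$ in $s\ge 5$ variables, $Q(x,y)=q(x)+2q(y)$ and $M(x,y)=x-\sqrt2\,y$. No non-trivial combination of the $L_i$ is rational, but $q(M(v))\in a+\sqrt2\,\Z$ at every integer point of the surface.
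\end{rem}

In the remaining cases there may be a second main term. Call a flat $\Pi=v+I$ \emph{exceptional} if $E=I\cap\ker M$ has dimension $d-s-2$ and $I$ is the smallest rational subspace containing $E$. Let $E'$ be the Euclidean orthogonal complement of $E$ in $I$, and set
\[
\nu_\Pi(R)=\frac{\Vol\{x\in E:\|x\|\le1\}\,\Vol\{x\in E':M(v+x)\in R\}}{\Vol(I/I\cap\Z^d)},\qquad \nu=\sum_{\Pi\text{ exceptional}}\nu_\Pi .
\]
Here the zero space has volume one. Say that $(Q,M)$ is of \emph{type} $\kappa$ if there is $K>0$ such that
\[
\dist(Q',\cP)\ge\exp(-K\|Q'\|^\kappa)
\]
for every integral form $Q'$ not proportional to $Q$. Such pairs are irrational. By the \emph{split cone} we mean the case in which $d=4$, $a=0$ and $Q$ is rationally equivalent to $x_1x_2-x_3x_4$.

\begin{thm}\label{thm:B}
There is $\kappa=\kappa(d)>0$ with the following property. Suppose that $(Q,M)$ is of type $\kappa$ and that the surface is not the split cone. Then $\nu$ is locally finite and singular with respect to Lebesgue measure, and there is $C_0>0$ such that
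\[
N(R,T)=\bigl(C_0\Vol(R)+\nu(R)+o(1)\bigr)T^{d-s-2}
\]
whenever $\Vol(\partial R)=\nu(\partial R)=0$.
\end{thm}

\begin{cor}\label{cor:alg}
Let $M$ have algebraic coefficients. Its values are equidistributed if and only if $(Q,M)$ is irrational and there is no exceptional flat.
\end{cor}

\begin{rem}
The hypotheses are examined in Section \ref{sec:counter}. For every surface and signature left out by Theorem \ref{thm:A}, its conclusion fails for some $M$. Theorem \ref{thm:B} fails on the split cone for every $M$, and it fails with $\kappa=5$ when $d=5$. We do not determine the best value of $\kappa$, and we obtain no rate of convergence.
\end{rem}

\subsection*{Outline of the paper}
As in \cite{EMM1} and \cite{S2}, the count is expressed as the integral of an unbounded function over an expanding orbit, and the difficulty lies in the cusp. Section \ref{sec:setup} fixes notation and states the two dynamical results that we need.

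The upper bounds are proved in Section \ref{sec:upper}. Following \cite{S2} we use the height function of Y. Benoist and J.-F. Quint \cite{BQ}. We show that, along a copy of $SO(2,1)$, only excursions of almost maximal speed matter. A gap principle makes this estimate independent of the length of the excursion, which is what permits a subexponential Diophantine condition. Fast excursions are then shown to be rare, by transversality for Theorem \ref{thm:A} and by quantitative non-divergence in $\bigwedge^3\R^d$ for Theorem \ref{thm:B}. The combination of a contraction inequality with an avoidance estimate appears, in a different form, in \cite{K} and \cite{KO}.

Section \ref{sec:ergodic} treats bounded functions. The proofs are completed in Section \ref{sec:proof}, where the points near the radical of $Q|_{\ker M}$ need a separate argument.

\section{Set up.}\label{sec:setup}

\subsection{Conventions.}
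Write $V=\R^d$, $W=\ker M$, $n=d-s$, $X=\{v\ne0:Q(v)=a\}$ and $X(\Z)=X\cap\Z^d$. Let $B$ be the symmetric bilinear form with $B(v,v)=Q(v)$. After scaling, $B$ is integral on $\Z^d$. Orthogonality and adjoints refer to $B$, while norms and distances are Euclidean. Let $G=SO(Q)^\circ$ and $\Gamma=G\cap SL_d(\Z)$, and let $\mu$ be the invariant probability measure on $G/\Gamma$. The Lie algebra $\fg$ is identified with $\bigwedge^2V$ by $(x\wedge y)v=B(v,y)x-B(v,x)y$.

Every quadratic form is $Q_S(v)=B(Sv,v)$ for a unique self-adjoint $S$. A form factors through $M$ exactly when its radical contains $W$. Therefore
\begin{equation}\label{eq:S}
Q_S\in\cP\iff S\text{ acts on $W$ as a scalar.}
\end{equation}

The letters $C$ and $c$ denote large and small positive exponents. They depend only on $d$ and may change from line to line. Implied constants may depend on $Q$, $M$, $a$ and the other fixed data. We refer to the hypotheses of Theorem \ref{thm:A}, with $(Q,M)$ irrational, as \emph{case I}, and to those of Theorem \ref{thm:B} as \emph{case II}.

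\subsection{Frames.}
A \emph{hyperbolic pair} consists of isotropic vectors $e,e'$ with $B(e,e')=1$. Put $V'=\{e,e'\}^\perp$. For $Y>0$ and $y\in V'$ define $a_Y,u_y\in G$ by
\begin{align*}
a_Y(\lambda e+x+\lambda'e')&=Y^{-1}\lambda e+x+Y\lambda'e',\\
u_y(\lambda e+x+\lambda'e')&=\lambda e+(x-\lambda y)+\bigl(\lambda'+B(x,y)-\tfrac12\lambda Q(y)\bigr)e',
\end{align*}
where $x\in V'$. Then $u_yu_{y'}=u_{y+y'}$, $a_Yu_y=u_{Yy}a_Y$ and $u_{-y}e=e+y-\frac12Q(y)e'$. The eigenvalues of $a_Y$ on $\bigwedge V$ are $Y^{-1}$, $1$ and $Y$, and the first eigenspace is killed by $w\mapsto e\wedge w$. So for $Y\ge1$,
\begin{equation}\label{eq:wedge}
\|w\|\ll Y\|a_Yw\|\quad\text{and}\quad\|e\wedge w\|\ll\|a_Yw\|.
\end{equation}

A \emph{frame} $(e,e_0,e')$ consists of a hyperbolic pair in $W$ and a vector $e_0\in W'=W\cap V'$ with $Q(e_0)=1$. Every isotropic vector of $W$ outside the radical is the last vector of a frame.

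\begin{lem}\label{lem:frames}
There are finitely many frames whose last vectors $e'$ form a symmetric set spanning $W$ and satisfy
\begin{equation}\label{eq:generic}
\|Se'\wedge e'\|\gg\|S\|^{-C}\dist(Q_S,\cP)
\end{equation}
for all non-zero self-adjoint integer matrices $S$.
\end{lem}

\begin{proof}
Start with any frame and let $v_y=u_{-y}e$, for $y$ in the unit ball of $W'$. As $Q|_{W'}\neq0$, the $v_y$ span $W$ when $y$ runs over any set of positive measure. Hence the polynomial $y\mapsto Sv_y\wedge v_y$ vanishes identically only if $S$ is scalar on $W$. It is linear in $S$, so by \eqref{eq:S} its supremum is $\gg\dist(Q_S,\cP)$. A polynomial of bounded degree is less than $\delta$ times its supremum on a set of measure $O(\delta^c)$. By the Borel--Cantelli lemma, almost every $v_y$ therefore satisfies \eqref{eq:generic}. Take a basis of $W$ made of such vectors, together with their negatives.
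\end{proof}

These frames are fixed from now on, and called \emph{generic}.

\subsection{The dynamical statements.}
Let $\Lambda$ be a unimodular lattice and $U$ a subspace spanned by lattice vectors. Denote by $w_U$ the exterior product of a basis of $U\cap\Lambda$, with $w_{\{0\}}=1$. As in \cite{EMM1}, put $\alpha(\Lambda)=\max_U\|w_U\|^{-1}$, and abbreviate $\alpha(g\Z^d)$ to $\alpha(g)$. By Minkowski's second theorem, $\alpha(\Lambda)^{-1}$ is comparable with the product of the successive minima below any fixed constant. Also $\alpha(\Lambda)$ is comparable with the number of lattice points in any fixed ball about $0$.

\begin{lem}\label{lem:flat}
Let $v\in X(\Z)$ and $g\in G$ with $\|gv\|\ll1$. If $\alpha(g)$ is large enough, then there is a flat $v+I$ with $\|gw_I\|\asymp\alpha(g)^{-1}$.
\end{lem}

\begin{proof}
Let $I$ be spanned by the $x\in\Z^d$ with $\|gx\|\le\delta$, for a small constant $\delta$. For two such vectors, the integers $B(x,x')$ and $B(x,v)$ have modulus less than one, so they vanish. The estimate follows from Minkowski's theorem.
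\end{proof}

Fix a generic frame. For $Y,Z,D\ge1$ let $\cB(Y,Z,D)$ be the set of $y\in W'$ with $\|y\|\le D$ such that $\|a_Yu_yw_I\|\le1/Z$ for the direction $I$ of some flat. Put
\[
\varepsilon(Y,Z)=\begin{cases}Z^{-c}&\text{in case I},\\ Z^{-c}+\bigl(\log(3+Y/Z)\bigr)^{-c/\kappa}&\text{in case II}.\end{cases}
\]

\begin{thm}\label{thm:upper}
In cases I and II, $\Vol(\cB(Y,Z,D))\ll D^CZ^{-1}\varepsilon(Y,Z)$. The exponents $C$ and $c$ do not depend on $\kappa$.
\end{thm}

\begin{thm}\label{thm:ergodic}
If $(Q,M)$ is irrational, then for $\psi\in C_c(W')$ and $F\in C_c(G/\Gamma)$,
\[
\lim_{T\to\infty}\int_{W'}\psi(y)F(a_Tu_y\Gamma)\,dy=\int_{W'}\psi\,dy\int_{G/\Gamma}F\,d\mu .
\]
\end{thm}

\section{The upper bounds.}\label{sec:upper}

\subsection{Functions on the exterior algebra.}
Until Section \ref{sub:I}, fix a hyperbolic pair and a positive definite subspace $P\subset V'$ of dimension $k\in\{1,2\}$. They need not lie in $W$. Identify $(P,Q)$ with Euclidean $\R^k$, and let $H=SO(\R e\oplus P\oplus\R e')^\circ\subset G$. For a vector $w$ in a representation of $H$ write $w=w^0+w^1$, where $w^0$ is fixed and $w^1$ lies in the sum of the non-trivial irreducible subspaces.

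For $w\in\bigwedge V$ and $y\in P$, let $p_w(y)$ be the component of $u_yw$ in the $Y$-eigenspace of $a_Y$. The polynomial $p_w$ vanishes exactly when $w^1=0$. The non-trivial constituents of $\bigwedge V$ are the standard representation of $H$ and its exterior square. If $k=1$, the coordinates of $p_w$ are thus real polynomials of degree at most two. If $k=2$, the two constituents give respectively functions $b_2|y|^2+b_1\cdot y+b_0$ and complex polynomials of degree at most two in $y\in\mathbb C$. If a function of one of these kinds has supremum one on $J_0=[0,1]^k$, then its modulus is at most $\delta$ on a subset of $J_0$ of measure $O(\delta^{k/2})$.

For a cube $J=y+Y^{-1}J_0$ put $h_J=a_Yu_y$ and
\[
|w|_J=Y\sup_J\|p_w\|=|h_Jw|_{J_0}\asymp\|h_Jw^1\|.
\]

\begin{lem}\label{lem:vector}
If $J$ is cut into $\rho^k$ congruent cubes $J'$, then
\[
\rho^{-1}|w|_J\ll|w|_{J'}\le\rho|w|_J\quad\text{and}\quad\sum_{J'}|w|_{J'}^{-2/3}\ll\rho^{2k/3}|w|_J^{-2/3}.
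\]
\end{lem}

\begin{proof}
We may take $J=J_0$ and $|w|_J=1$. Clearly $|w|_{J'}\le\rho$. By the sublevel estimate, the number of $J'$ with $|w|_{J'}\le t/\rho$ is $O(t^{k/2})$. In particular there are none for small $t$. Now sum $t^{k/2}(\rho/t)^{2/3}$ over dyadic $t$ with $1\ll t\ll\rho^2$.
\end{proof}

Call a norm $\sN$ on $\bigwedge V$ \emph{submodular} if $\sN(w_{U\cap U'})\sN(w_{U+U'})\ll\sN(w_U)\sN(w_{U'})$ for all lattices and all $U,U'$. The Euclidean norm is submodular \cite[Lemma 5.6]{EMM1}. A \emph{gauge of weight} $A\ge1$ is a submodular norm with
\[
\|w\|\ll\sN(w)\ll A\|w\|\quad\text{and}\quad\sN(w)\asymp\sN(w^0)+A\|w^1\|.
\]
The constants here are regarded as fixed, and all estimates below are uniform in $A$. An example is $A\|\cdot\|$. For any gauge, the norms
\begin{equation}\label{eq:supnorm}
\sN(w^0)+\rho A\|w^1\|\asymp\sup_{y\in J_0}\sN(a_\rho u_yw)
\end{equation}
are submodular uniformly in $\rho\ge1$. This follows from the inequality $\sup\sN(p)\sup\sN(p')\ll\sup\sN(p)\sN(p')$ for vector-valued polynomials of bounded degree, which reduces to the scalar case on applying norming functionals. Put $\alpha_\sN(\Lambda)=\max_U\sN(w_U)^{-1}$.

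\subsection{A function on cubes.}
Fix a gauge of weight $A$ and a unimodular lattice $\Lambda$. Given a small $\eta>0$, we shall choose a large integer $q$ and then a small $\epsilon>0$. The cubes of \emph{level} $i$ are those obtained by cutting $J_0$ into cubes of side $q^{-i}$. Put $\epsilon_j=\epsilon^{j(d-j)}$. For $U$ of dimension $j$ with $0<j<d$ define
\[
\phi_U(J)=\begin{cases}\epsilon_j/(A|w_U|_J)&\text{if }\sN(w_U^0)\le\epsilon_j,\\0&\text{otherwise,}\end{cases}\qquad\phi(J)=\max\{1,\max_U\phi_U(J)\}.
\]
This is a version of the function of \cite{BQ}. Directly from the definition, for $y$ in a cube $J$ of side $1/Y$, and for $\rho\ge1$ and small $\epsilon$,
\begin{gather}
\alpha_\sN(a_Yu_y\Lambda)\ll_\epsilon\phi(J),\label{eq:dominate}\\
\phi(J_0)\le\rho\quad\text{if}\quad\sN(w_U^0)+\rho A\|w_U^1\|\gg1\text{ for all }U.\label{eq:root}
\end{gather}
In our applications \eqref{eq:root} ensures that $\phi$ is finite.

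\begin{lem}\label{lem:step}
There are $C_1$, independent of $q$, and $K_0=K_0(q)$ such that for small $\epsilon$ the following holds. If $\phi(J)>K_0$ and $J$ is cut into $q^k$ congruent cubes $J'$, then
\[
\sum_{J'}\phi(J')^{2/3}\le C_1q^{2k/3}\phi(J)^{2/3}.
\]
\end{lem}

\begin{proof}
Let $K_0$ be a large multiple of $q^2$ and put $\rho=\phi(J)/K_0>1$. By Lemma \ref{lem:vector}, each $\phi(J')$ is attained by some $U$ with $\phi_U(J)\ge\rho$. By the same lemma it suffices to show that there is at most one such $U$ in each dimension $j$.

Suppose that $U\ne U'$ are two of them, with $\dim(U+U')=j+i$. By \eqref{eq:supnorm} the norm $\sN'(w)=\sN(w^0)+\rho A|w|_J$ is submodular. Hence
\[
\sN'(w_{U\cap U'})\sN'(w_{U+U'})\ll\epsilon_j^2=\epsilon^{2i^2}\epsilon_{j-i}\epsilon_{j+i}.
\]
So one of these two subspaces, say $U''$ of dimension $l$, has $\sN'(w_{U''})\ll\epsilon\epsilon_l$. For small $\epsilon$ this excludes $l=0$ and $l=d$, and gives $\phi_{U''}(J)\gg\phi(J)/(K_0\epsilon)$. That is a contradiction.
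\end{proof}

From now on implied constants may depend on $\eta$, $q$ and $\epsilon$.

\begin{prop}\label{prop:square}
Let $k=2$ and $A,D\ge1$. If $\|w_U^0\|+D\|w_U^1\|\ge1/A$ for all $U$, then
\[
\int_{|y|\le2}\alpha(a_Du_y\Lambda)^{2/3}dy\ll D^\eta A^{2/3}.
\]
\end{prop}

\begin{proof}
After bounded translations it is enough to integrate over $J_0$. Use the gauge $A\|\cdot\|$ and take $q^\eta\ge C_1$. Let $m_i$ be the mean of $\phi^{2/3}$ over the cubes of level $i$. Then $m_0\le D^{2/3}$ by \eqref{eq:root}, and $m_{i+1}\le q^{\eta-2/3}m_i+O(1)$ by Lemma \ref{lem:step}. So $m_i\ll D^\eta$ when $q^i\asymp D$, and \eqref{eq:dominate} finishes the proof.
\end{proof}

\subsection{Excursions.}
Now let $k=1$. Call an interval \emph{low} if $\phi(J)\le K_0$. Iterating Lemma \ref{lem:step} costs a factor $C_1$ at each level. The following gap principle will show that few levels need be paid for.

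\begin{lem}\label{lem:gap}
Let $\ell$ be a real linear form on $\R^N$ and $\Theta\ge1$. The non-zero values $|\ell(z)|$, for $z\in\Z^N$ with $\|z\|\le\Theta$, lie in at most $N$ intervals of the form $[x,(N+1)!\,\Theta^Nx]$.
\end{lem}

\begin{proof}
Otherwise there are $N+1$ such vectors whose non-zero values increase by factors greater than $(N+1)!\,\Theta^N$. By Cramer's rule they satisfy a non-trivial integer relation with coefficients of modulus at most $N!\,\Theta^N$. On applying $\ell$, the last non-zero term exceeds the sum of the others.
\end{proof}

\begin{lem}\label{lem:excursion}
Let $J$ be low, $m\ge1$ and $\Xi\ge1$. Let $\cE$ be the set of intervals $J'\subset J$, lying $m$ levels below $J$, such that $\phi(J')\ge q^m/\Xi$ and $J$ is the smallest low interval containing $J'$. If $q$ is large in terms of $\eta$, then $|\cE|\ll A^\eta\Xi^{3/4}$, uniformly in $m$.
\end{lem}

\begin{proof}
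Replacing $\Lambda$ by $h_J\Lambda$, assume that $J=J_0$. Then $\alpha(\Lambda)\ll A$ by \eqref{eq:dominate}. Let $\cE_i$ be the set of intervals of level $i$ containing a member of $\cE$, and put
\[
\Sigma_i=q^{-2i/3}\sum_{J'\in\cE_i}\phi(J')^{2/3}.
\]
Then $\Sigma_1\ll1$ and $|\cE|\le\Xi^{2/3}\Sigma_m$. By Lemma \ref{lem:step}, $\Sigma_{i+1}\le C_1\Sigma_i$ for $1\le i<m$.

Suppose that $U$ attains $\phi(J_j)$ for some $J_j\in\cE_j$ with $j\ge1$, and write $p_U=Ap_{w_U}$. Let $J_i\supset J_j$ have level $i$. Lemma \ref{lem:vector} gives $\phi_U(J_i)\gg q^i/\Xi$, while $\phi_U(J_0)\le K_0$. Thus
\begin{equation}\label{eq:alive}
\sup_{J_i}\|p_U\|\ll\Xi q^{-2i},\qquad\sup_{J_0}\|p_U\|\gg1,\qquad\|w_U\|\ll\Xi .
\end{equation}
For $p=b_2r^2+b_1r+b_0$ and $p'=b_2'r^2+b_1'r+b_0'$ put
\[
\Delta_1(p,p')=b_2b_1'-b_1b_2',\qquad\Delta_2(p,p')=b_1b_1'-2b_2b_0'-2b_0b_2'.
\]
These are invariant under translation of $r$. Consider the numbers $|\Delta_1|$ and $|\Delta_2|^{1/2}$ obtained when $p$ and $p'$ are coordinates of $p_U$ and $p_{U'}$, with $U,U'$ as above. In a reduced basis of $\Lambda$, the tensor $w_U\otimes w_{U'}$ has integer coordinates of size $O((A\Xi)^C)$. By Lemma \ref{lem:gap}, our non-zero numbers lie in at most $C$ intervals $[x,x']$ with $x'/x\ll(A\Xi)^C$.

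Let $K_1$ be a large constant. Mark the level $i$ if $q^i\le K_1\Xi$, or if $[q^{-i-1},K_1\Xi^2q^{-i}]$ meets one of these intervals. The marked levels form at most $C$ runs, of total length at most $C\log(A\Xi)/\log q+O(1)$. We claim that
\begin{equation}\label{eq:giant}
\Sigma_j\ll\Sigma_i\quad\text{if the levels }i,\dots,j-1\text{ are unmarked.}
\end{equation}
Granted this, $\Sigma_m\ll(A\Xi)^{C\log C_1/\log q}$, and the lemma follows for large $q$.

To prove the claim fix $J_i\in\cE_i$, and consider the subspaces $U$ which attain $\phi$ on members of $\cE_j$ inside $J_i$. Expand $p_U$ about a point of $J_i$. By \eqref{eq:alive} its coefficients are $O(\Xi)$, $O(\Xi q^{-i})$ and $O(\Xi q^{-2i})$. Since $q^i>K_1\Xi$, its leading coefficient $b_U$ has $\|b_U\|\gg1$. For these subspaces the numbers $|\Delta_1|$ and $|\Delta_2|^{1/2}$ are at most $K_1\Xi^2q^{-i}$. As the levels are unmarked, they are less than $q^{-j}$.

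Choose one coordinate $p$ of one $p_U$ with $|b_2|\gg1$, and translate $r$ so that $b_1=0$. From $\Delta_2(p,p)$ we get $b_0\ll q^{-2j}$. For any coordinate $p'$ of any of the polynomials, $\Delta_1(p,p')$ and $\Delta_2(p,p')$ then give $b_1'\ll q^{-j}$ and $b_0'\ll q^{-2j}(1+|b_2'|)$. So every one of our polynomials satisfies
\[
p_U(r)=b_Ur^2+O\bigl(\|b_U\|(q^{-j}|r|+q^{-2j})\bigr).
\]
On an interval $J'$ of level $j$ we also have $\sup_{J'}\|p_U\|\gg\|b_U\|q^{-2j}$. Together these show that $\sup_{J'}\|p_U\|\asymp\|b_U\|\sup_{J'}r^2$. Hence the single subspace $U$ with least $\|b_U\|$ satisfies $\phi(J')\ll\phi_U(J')$ for all $J'\in\cE_j$ inside $J_i$. Lemma \ref{lem:vector}, with $\rho=q^{j-i}$, now gives \eqref{eq:giant}.
\end{proof}

\begin{prop}\label{prop:weak}
Let $k=1$, $\alpha_\sN(\Lambda)\ll1$ and $Y\ge1$. The set $\Omega=\{r\in[0,1]:\alpha_\sN(a_Yu_r\Lambda)\ge Z\}$ has measure $O(A^\eta/Z)$. More precisely, if $Y=q^t$ and $Z$ is large, then $\Omega$ is a disjoint union of sets $\Omega_m$, with $Z\ll q^m\le Y$, such that every interval $J$ of level $t-m$ meeting $\Omega_m$ satisfies
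\[
\alpha(h_J\Lambda)\ll A\quad\text{and}\quad\Vol(J\cap\Omega_m)\ll A^\eta Z^{-1}(Z/q^m)^{1/4}\Vol(J).
\]
\end{prop}

\begin{proof}
We disregard end points. By \eqref{eq:root}, $J_0$ is low. By \eqref{eq:dominate}, an interval of level $t$ meeting $\Omega$ has $\phi\gg Z$. Put $r\in\Omega$ in $\Omega_m$ if $t-m$ is the last level up to $t$ at which $r$ lies in a low interval. Then $Z\ll q^m$, and Lemma \ref{lem:excursion} applies with $\Xi\asymp q^m/Z$. The first assertion follows by summing over $m$, since a bounded change in $Y$ changes $\alpha_\sN$ by a bounded factor.
\end{proof}

\subsection{Thin annuli.}
The next estimate will control the points near the radical.

\begin{prop}\label{prop:ring}
Let $k=2$, $\alpha(\Lambda)\ll1$ and $1\le D\le T^{1/2}$. The proportion of points $y$ in the annulus $\{y\in P:|Q(y)-D^{-2}|\le1/T\}$ with $\alpha(a_Tu_y\Lambda)\ge Z$ is $O(D^{3/4}/Z)$.
\end{prop}

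\begin{proof}
The annulus has area $2\pi/T$ and lies within $D/T$ of the circle of radius $1/D$. Choose $\theta$ uniformly in the unit circle and $z$ uniformly in the disc $|z|\le2$. Then $y=\theta/D+Dz/T$ has density $\gg T$ on the annulus, so it suffices to bound the probability of the event for this random point. With $Y=T/D^2$ we have
\[
a_Tu_y\Lambda=a_Du_z\Lambda_\theta,\qquad\Lambda_\theta=a_Yu_\theta a_D\Lambda .
\]
Put $\sN(w)=\|w^0\|+D\|w^1\|$ and $A(\theta)=\alpha_\sN(\Lambda_\theta)$. By \eqref{eq:supnorm}, $\sN$ is submodular. It is a gauge of weight $D$ for the subgroup $SO(2,1)^\circ$ attached to a line of $P$, because the projections onto the fixed vectors of the two groups commute and have nested images.

The group $H$ acts by M\"obius transformations on the sphere $P\cup\{\infty\}$ of isotropic lines $\R u_{-y}e$. So the unit circle is covered by finitely many arcs $\theta(r)$, $r\in[0,1]$, each the image of the unit segment under some $h^{-1}\in H$. This means that $u_{\theta(r)}=b(r)u_rh$, where $b(r)\in H$ is continuous and preserves $\R e$. Consequently $a_Yb(r)a_Y^{-1}$ is bounded, and $A(\theta(r))\asymp\alpha_\sN(a_Yu_rha_D\Lambda)$. Since $\sN(ha_Dw)\gg\|w\|$, Proposition \ref{prop:weak} applies to $ha_D\Lambda$. It shows that $A(\theta)\ge A$ with probability $O(D^\eta/A)$.

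For fixed $\theta$, Proposition \ref{prop:square} shows that $\alpha(a_Du_z\Lambda_\theta)\ge Z$ with probability $O(D^\eta(A(\theta)/Z)^{2/3})$. This event requires $A(\theta)\gg Z/D^2$, because $\|a_Du_zw\|\gg D^{-2}\sN(w)$. Summing $D^{2\eta}A^{-1}(A/Z)^{2/3}$ over dyadic $A\gg Z/D^2$ gives $O(D^{2/3+2\eta}/Z)$. Take $\eta=1/24$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper} in case I}\label{sub:I}
We begin with a reduction common to both cases. Write $\lesssim$ for an inequality up to a factor $O(D^C)$. Cover the ball $\|y\|\le D$ in $W'$ by unit cubes, and slice them into unit segments $\{y_0+re_0:0\le r\le1\}$. Choose $A=D^C$ so that $\alpha(u_{y_0})\ll A$ for all these $y_0$. We may assume that $Y=q^t$. We may also assume that $Z/A$ is large, as otherwise the theorem is trivial.

Apply Proposition \ref{prop:weak} on each segment, with $P=\R e_0$, the lattice $u_{y_0}\Z^d$, the gauge $A\|\cdot\|$ and $Z/A$ in place of $Z$. This splits $\cB(Y,Z,D)$ into Borel sets $\cB_m$ with $Z\lesssim q^m\le Y$. Put $Y_1=Y/q^m$ and $\Xi=\max\{1,q^m/Z\}$. For an interval $J$ of level $t-m$ in a segment,
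\begin{equation}\label{eq:local}
\Vol(J\cap\cB_m)\lesssim Z^{-1}\Xi^{-1/4}\Vol(J).
\end{equation}
Let $y\in\cB_m$, let $I$ be a corresponding direction, and put $g=a_{Y_1}u_y$. Then $\alpha(g)\lesssim1$, and so $\|gw_I\|\gtrsim1$. Also $\|a_{q^m}gw_I\|\le1/Z$ and $\|e\wedge gw_I\|=\|gw_I\|\dist(e,gI)$. From \eqref{eq:wedge} we obtain
\begin{equation}\label{eq:start}
\alpha(g)\lesssim1,\qquad\|gw_I\|\ll\Xi,\qquad\dist(e,gI)\lesssim1/Z .
\end{equation}

Now suppose that we are in case I. Take a cube of side $1/Y_1$ in $W'$ containing a point $y\in\cB_m$, and define $g$ as above. Any point of $\cB_m$ in this cube is $y+z/Y_1$ with $\|z\|\ll1$. Applying \eqref{eq:start} to it, we find $I$ with $\|gw_I\|\ll\Xi$ and $\dist(u_{-z}e,gI)\lesssim1/Z$. Since $\alpha(g)\lesssim1$, there are $\lesssim\Xi^C$ possibilities for $I$.

The subspaces $gI$ belong to a compact family, each member of which meets $W$ in dimension at most $n-3$. If $r_1\ge3$ this is the family of totally isotropic subspaces. Otherwise it is the family of subspaces of dimension at most $n-3$. So the third singular value of $W\to V/gI$ is $\gg1$. Hence there is $W_1\subset W$ of codimension three with $\dist(x,W_1)\ll\dist(x,gI)$ for $x\in W$. It follows that $e+z$ is within $\lesssim1/Z$ of $W_1+\R e'$, which has codimension at least two. This confines $z$ to a set of measure $\lesssim Z^{-2}$. Together with \eqref{eq:local} we get
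\[
\Vol(\cB_m)\lesssim\min\{\Xi^CZ^{-2},\Xi^{-1/4}Z^{-1}\}.
\]
The sum over $m$ is $\lesssim Z^{-1-c}$. \qed

\subsection{Two lemmas on subalgebras.}

\begin{lem}\label{lem:algebra}
Let $\fl\subsetneq\fg$ be a subalgebra spanned by integer matrices of norm at most $\Theta$. Suppose that $\fl$ contains $\fh=\bigwedge^2W_0$, where $W_0$ is a non-degenerate subspace of dimension three. Then some non-scalar self-adjoint integer matrix $S$ with $\|S\|\ll\Theta^C$ acts on $W_0$ as a scalar.
\end{lem}

\begin{proof}
The $\fh$-module $W_0$ is absolutely irreducible, and $\fh$ kills $W_0^\perp$. So an $\fl$-invariant subspace of $V$ either contains $W_0$ or is orthogonal to it. For the same reason $\fl=\fh\oplus(W_0\wedge U_1)\oplus\mathfrak m$, with $U_1\subset W_0^\perp$ and $\mathfrak m\subset\bigwedge^2W_0^\perp$. Taking brackets gives $\mathfrak mU_1\subset U_1$. Thus $V_1=W_0\oplus U_1$ is the smallest invariant subspace containing $W_0$. It is proper, since $\fh$ and $W_0\wedge W_0^\perp$ generate $\fg$.

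Let $\mathcal A$ be the unital associative algebra generated by $\fl$. Its radical $\mathcal J$ is the kernel of the trace form. Both are spanned by integer matrices of norm $O(\Theta^C)$, by Cramer's rule.

If $\mathcal J\ne0$, then $\mathcal JV$ is a non-zero proper invariant subspace. Either it or its orthogonal complement is orthogonal to $W_0$. That space contains an integer vector $z\ne0$ with $\|z\|\ll\Theta^C$, and we take $Sv=B(v,z)z$.

If $\mathcal J=0$, then $V_1$ has an invariant complement $V_2$. This is orthogonal to $W_0$, and hence to $V_1$ by minimality. The projection onto $V_1$ along $V_2$ is therefore self-adjoint and non-scalar, and it commutes with $\fl$. The space of self-adjoint matrices commuting with $\fl$ has a basis of integer matrices of norm $O(\Theta^C)$. One of them is non-scalar. It preserves $\fh V=W_0$, where it is scalar by Schur's lemma.
\end{proof}

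The second lemma is an explicit case of the rigidity of semisimple subalgebras (cf. \cite{Ri}).

\begin{lem}\label{lem:rigid}
Fix a frame and let $\delta$ be small. Suppose that a subalgebra $\fl\subset\fg$ has elements within $\delta$ of $e\wedge e'$, $e\wedge e_0$ and $e'\wedge e_0$. Then $\fl\supset\bigwedge^2W_0$, where $W_0$ is spanned by vectors within $O(\delta)$ of $e,e_0,e'$.
\end{lem}

\begin{proof}
Let $\xi\in\fl$ be close to $e\wedge e'$. It has simple eigenvalues near $\pm1$, with eigenvectors $f=e+O(\delta)$ and $f'=e'+O(\delta)$ forming a hyperbolic pair. On $V_1=\{f,f'\}^\perp$ it is $O(\delta)$. The spectra of $\ad\xi$ on $f\wedge V_1$, $f'\wedge V_1$ and $\R(f\wedge f')+\bigwedge^2V_1$ are near $1$, $-1$ and $0$. So the projections onto these spaces are polynomials in $\ad\xi$ and preserve $\fl$. Hence $\fl$ contains $f\wedge f_1$ and $f'\wedge f_2$ for some $f_1,f_2\in V_1$ within $O(\delta)$ of $e_0$. The identity
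\[
\ad(f\wedge f_1)^2(f'\wedge f_2)=2B(f_1,f_2)\,f\wedge f_1-Q(f_1)\,f\wedge f_2
\]
shows that $f\wedge f_2\in\fl$. This element and $f'\wedge f_2$ generate $\bigwedge^2W_0$, where $W_0$ is spanned by $f,f_2,f'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper} in case II}
We use the following case of the theorem of D. Kleinbock and G. Margulis \cite[Theorem 5.2]{KM}. Let $h:\R\to GL_N(\R)$ be a polynomial of degree at most $l$. Suppose that $\sup_{[0,1]}\|h(r)w_F\|\ge1$ for every non-zero rational subspace $F\subset\R^N$. Then the set of $r\in[0,1]$ for which $h(r)\Z^N$ has a non-zero vector shorter than $\delta$ has measure $O(\delta^{c'})$. The implied constant and $c'>0$ depend only on $N$ and $l$.

Keep the notation of the reduction in Section \ref{sub:I}, and put
\[
\Theta=\min\bigl\{Z,(\log(3+Y/Z))^{1/\kappa}\bigr\}^{c_0}.
\]
Here $c_0=c_0(d)>0$ is small, and the exponents $C$ below do not depend on it. Fix a segment $\{y_0+re_0\}$. Let $\cB_m^+\subset[0,1]$ be the union of its intervals of level $t-m$ which meet $\cB_m$. We shall prove that
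\begin{equation}\label{eq:avoid}
\Vol(\cB_m^+)\lesssim\Xi^C\Theta^{-c}.
\end{equation}
With \eqref{eq:local} this gives $\Vol(\cB_m)\lesssim Z^{-1}\Xi^{-1/4}\min\{1,\Xi^C\Theta^{-c}\}$, and the theorem follows by summing over $m$. In proving \eqref{eq:avoid} we may assume that $\Theta$ is large and that $D,\Xi\le\Theta$.

Every flat has dimension at most $d-3$. Indeed its direction is totally isotropic and $d\ge4$, so the only alternative is a plane with $d=4$, which forces the split cone. Let $g$ and $I$ be as in \eqref{eq:start}. By duality, $g(I^\perp\cap\Z^d)$ has covolume $\asymp\|gw_I\|\ll\Xi$. Its rank is at least three and its first minimum is $\gtrsim1$. So it contains independent vectors $z_1,z_2,z_3$ of norm $\lesssim\Xi$. By \eqref{eq:start} they satisfy $|B(z_i,e)|\lesssim\Xi/Z$. Put $\ell=z_1\wedge z_2\wedge z_3$ and $\omega=e\wedge e_0\wedge e'$. For the form induced by $B$ on $\bigwedge^3V$ we have $B(\omega,\omega)=-1$ and
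\[
\|\ell\|\lesssim\Xi^3,\qquad|B(\ell,\omega)|\lesssim\Xi^3/Z .
\]
Let $\Delta$ be the map of $\bigwedge^3V$ which multiplies $\omega$ by $Z$ and fixes $\omega^\perp$ pointwise. It commutes with the group $H\cong SO(2,1)^\circ$ of the frame. Put $h(r)=\Theta^{-1}\Delta a_{Y_1}u_{y_0+re_0}$. For every $r\in\cB_m^+$, the lattice $h(r)\bigwedge^3\Z^d$ then has a non-zero vector of norm $\lesssim\Xi^3/\Theta$. So \eqref{eq:avoid} follows once the hypothesis of \cite{KM} is verified.

Suppose that it fails for a rational subspace $F\subset\bigwedge^3V$, and put $w=\Delta u_{y_0}w_F$. In any fixed representation of $H$, the highest weight components give
\[
\sup_{0\le r\le1}\|a_{Y_1}u_{re_0}w\|\gg\|w^0\|+Y_1\|w^1\|.
\]
Thus $\|w\|\le\Theta^C$ and $\|w^1\|\le\Theta^C/Y_1$. Since $\Delta^{-1}$ is bounded and commutes with $H$, the same bounds hold for $u_{y_0}w_F$. In particular $\|w_F\|\le\Theta^C$.

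The subspace $F$ is not $G$-invariant. To see this, note that the span of the frame has an open $G$-orbit in the Grassmannian, so $G\omega$ spans $\bigwedge^3V$. Hence $B(\cdot,\omega)$ is non-zero on every non-zero invariant subspace, and by compactness its norm there is $\gg1$. If $F$ were invariant we would get $\|w\|=\|\Delta w_F\|\gg Z\ge\Theta^{1/c_0}$. This is false for small $c_0$.

Therefore $\fl=\{\xi\in\fg:\xi w_F=0\}$ is a proper subalgebra. It is the kernel of an integer matrix with entries at most $\Theta^C$. So it is spanned by integer matrices of norm at most $\Theta^C$, and $\dist(\xi,\fl)\le\Theta^C\|\xi w_F\|$ for $\xi\in\fg$. It follows that $u_{y_0}\fl u_{y_0}^{-1}$ satisfies the hypothesis of Lemma \ref{lem:rigid} with
\[
\delta=\Theta^C/Y_1\ll\Theta^C\exp(-\Theta^{\kappa/c_0}),
\]
where we used $Y_1\ge Y/(Z\Xi)$. As $u_{y_0}$ fixes $e'$, the algebra $\fl$ contains $\bigwedge^2W_0$ for a non-degenerate three-dimensional $W_0$ with $\dist(e',W_0)\le\Theta^C\delta$. Lemma \ref{lem:algebra} provides a non-scalar self-adjoint integer matrix $S$ with
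\[
\|S\|\le\Theta^C,\qquad\|Se'\wedge e'\|\ll\Theta^C\exp(-\Theta^{\kappa/c_0}).
\]
On the other hand, \eqref{eq:generic} and the Diophantine hypothesis give $\|Se'\wedge e'\|\gg\Theta^{-C}\exp(-K\Theta^{C\kappa})$. For $c_0<1/C$ and large $\Theta$ this is a contradiction. \qed

\section{The ergodic theorem.}\label{sec:ergodic}

Let $H\cong SO(2,1)^\circ$ be the group of a frame. We use two known results.

The first is M. Ratner's orbit closure theorem \cite{Ra}, in the arithmetic form of \cite[Proposition 3.2]{Sh1}. For $g\in G$, the closure of $g^{-1}Hg\Gamma$ is $L\Gamma$. Here $L$ is the identity component of the real points of the smallest $\Q$-group containing $g^{-1}Hg$.

The second is N. Shah's theorem on expanding translates \cite[Theorem 1.4]{Sh2}. If $Hx$ is dense in $G/\Gamma$, then the image of any absolutely continuous probability measure on $\R$ under $r\mapsto a_Tu_{re_0}x$ converges to $\mu$ as $T\to\infty$.

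\begin{proof}[Proof of Theorem \ref{thm:ergodic}]
Let $g=u_y$ with $y\in W'$. Suppose that $L\ne G$. By Lemma \ref{lem:algebra}, some non-scalar self-adjoint integer matrix $S$ is scalar on the span of $g^{-1}e$, $g^{-1}e_0$ and $g^{-1}e'=e'$. Then $Se'\wedge e'=0$, so $Q_S\in\cP$ by \eqref{eq:generic}, contrary to irrationality. Thus $Hu_y\Gamma$ is dense for every $y$. Apply Shah's theorem on each line parallel to $e_0$, and use dominated convergence.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}.}\label{sec:proof}

Irrationality is necessary for equidistribution in every signature. Indeed, suppose that $Q'=bQ+q\circ M$ is integral, where $q\ne0$ is a quadratic form on $\R^s$. Then $M(X(\Z))$ lies in the closed null set $q^{-1}(\Z-ba)$, and so misses a ball.

From now on assume that we are in case I or II. In case I there are no exceptional flats, because a totally isotropic subspace of $W$ has dimension at most $n-r_1$. It is therefore enough to prove the conclusion of Theorem \ref{thm:B} in both cases.

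\subsection{Counting points of given height.}
Let $\cX$ be the set of $v\in X(\Z)$ for which $M(v)$ lies in a fixed ball. For each generic frame choose a complement to $W'$ in $V'$, and identify it with $\R^s$ by means of $M$. A vector with $\lambda=B(v,e')>0$ can be written uniquely as
\begin{equation}\label{eq:coords}
v=\lambda(e+y)+z+\lambda'e',\qquad y\in W',\quad z=M(v).
\end{equation}
For $v\in\cX$ the vector $a_\lambda u_yv=e+z+\frac12(a-Q(z))e'$ is bounded. Put $\beta(v)=\alpha(a_\lambda u_y)$. If $\lambda\ge1$ and $\|y\|\le D$, then $\beta(v)\ll D^C\lambda$.

\begin{lem}\label{lem:count}
For $Y,Z,D\ge1$, the number of $v\in\cX$ with $Y\le\lambda\le2Y$, $\|y\|\le D$ and $Z\le\beta(v)\le2Z$ is $O(D^CY^{n-2}\varepsilon(Y,Z))$.
\end{lem}

\begin{proof}
Attach to each point the ball in $W'$ of radius $1/Y$ about $y$. For $y'$ in this ball, $a_Yu_{y'}$ differs from $a_\lambda u_y$ by a bounded factor on the left. So $a_Yu_{y'}v$ is bounded and $\alpha(a_Yu_{y'})\asymp Z$. It follows that each $y'$ lies in $O(Z)$ of the balls. This settles the case of bounded $Z$. For large $Z$, Lemma \ref{lem:flat} places the balls in $\cB(Y,Z',D+1)$ with $Z'\asymp Z$, and we apply Theorem \ref{thm:upper}.
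\end{proof}

To compare different hyperbolic pairs we use the norm
\[
\|x\|_v=|B(x,v)|+\min_{t\in\R}\bigl(|t|+\|x-tv\|\bigr).
\]
Let $\gamma(v)$ be the number of $x\in\Z^d$ with $\|x\|_v\le1$.

\begin{lem}\label{lem:compare}
Fix any hyperbolic pair. Let $v\in X$ have $\lambda=B(v,e')\ge1$. Suppose that $a_\lambda u_yv$ is bounded, where $y\in V'$ and $\|y\|\le D$ with $D\ge1$. Then $D^{-C}\ll\alpha(a_\lambda u_y)/\gamma(v)\ll D^C$.
\end{lem}

\begin{proof}
It suffices to compare the norms $\|a_\lambda u_yx\|$ and $\|x\|_v$. At the cost of a factor $D^C$ we may take $y=0$. Then $v=\lambda e+z+O(1/\lambda)e'$ with $z\in V'$ bounded. So $\|a_\lambda x\|\ll\|x\|+|B(x,v)|$ for all $x$. Applying this to $x-tv$ gives $\|a_\lambda x\|\ll\|x\|_v$. Conversely, write $x=tv+x'+t'e'$ with $x'\in V'$. Then $\|x\|_v\ll|t|+\|x'\|+\lambda|t'|\asymp\|a_\lambda x\|$.
\end{proof}

\subsection{Points near the radical.}
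Fix a positive definite plane $P\subset W$, and let $v_P$ be the orthogonal projection of $v$ to $P$. By Lemma \ref{lem:frames}, every $v$ has $B(v,e')\gg\|v_P\|$ for some generic frame. So the coordinates \eqref{eq:coords} deteriorate only where $v_P$ is small.

\begin{prop}\label{prop:tight}
If $\kappa(d)$ is small enough, then $\cX$ has $O(T^{n-2})$ points of norm at most $T$, for $T\ge1$. Moreover, for $1\le D\le T^{1/2}$,
\begin{equation}\label{eq:tight}
\bigl|\{v\in\cX:T\le\|v\|\le2T,\ \|v_P\|\le T/D\}\bigr|\ll D^{-1/8}T^{n-2}.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $T$ is large, and consider only points with $T\le\|v\|\le2T$. Those with $\|v_P\|\ge T/(2D)$ have $T/D\ll\lambda\ll T$ and $\|y\|\ll D$ in some generic frame. Summing Lemma \ref{lem:count} over dyadic $Y$ and $Z$, with $c/\kappa\ge2$, shows that there are $O(D^CT^{n-2})$ of them. It therefore suffices to prove \eqref{eq:tight} for large $D$. Let $\mathcal S$ be the set counted there.

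\emph{Step 1. For every $Z$, there are $O(D^{-1/4}T^{n-2})$ points of $\mathcal S$ with $Z\le\gamma(v)\le2Z$.}

The space $W\cap P^\perp$ contains a vector $x_0$ with $Q(x_0)=-1$. If $P^\perp$ is negative definite then $\mathcal S$ is empty. Otherwise $P^\perp$ is spanned by isotropic vectors. Splitting $\mathcal S$ into boundedly many parts, we may then suppose that $\lambda=B(v,e')\asymp T$ for a fixed hyperbolic pair in $P^\perp$. In this step $V'$, $a_T$ and $u_y$ refer to that pair, so $P\subset V'$.

Write $v=\lambda(e+y_v)+\lambda'e'$ with $y_v\in V'$. Then $y_v$ is bounded and $v=\lambda u_{-y_v}e+O(1/T)$. For $y$ within $1/T$ of $y_v$ the vector $a_Tu_yv$ is bounded, and $\alpha(a_Tu_y)\asymp\gamma(v)$ by Lemma \ref{lem:compare}. In particular $\gamma(v)\ll T$.

Write $y=y_P+y_*$. Partition $V'$ into annuli, on each of which $y_*$ is constant and $2j\le TQ(y_P)<2j+2$ for an integer $j\ge0$. Put $D_j=(T/(2j+1))^{1/2}$. Let $\Omega$ be the union of the annuli which come within $1/T$ of some $y_v$. As $M(u_{-y}e)$ depends on $y_P$ only through $Q(y_P)$, we have
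\[
\|y\|\ll1,\qquad\|M(u_{-y}e)\|\ll1/T,\qquad D_j\gg D\qquad\text{on }\Omega.
\]
As in Lemma \ref{lem:count}, the number of points in question is
\begin{equation}\label{eq:cover}
\ll T^{d-2}Z\Vol\{y\in\Omega:\alpha(a_Tu_y)\gg Z\}.
\end{equation}

The part of $\Omega$ on which $D_j\asymp D'$ has volume $O(T^{-s}/D')$. To see this, put $\tau=Q(y_P)$, so that area on $P$ becomes a constant multiple of $d\tau$. For $1\le t\le2$ consider the map
\[
(t,\tau,y_*)\mapsto x=t\bigl(e+y_*-\tfrac12(\tau+Q(y_*))e'\bigr)\in P^\perp .
\]
It is injective with Jacobian $\asymp1$. On the image we have $\|x\|\ll1$, $\|M(x)\|\ll1/T$ and $|Q(x)|=t^2\tau\ll D'^{-2}$. On each line parallel to $x_0$ the last condition defines a set of length $O(1/D')$. Since $M(x_0)=0$ and $M$ maps $P^\perp$ onto $\R^s$, the volume bound follows.

Now apply Proposition \ref{prop:ring} to each annulus, with $\Lambda=u_{y_*}\Z^d$. It bounds \eqref{eq:cover} by a constant times the sum of $T^{d-s-2}D'^{-1/4}$ over dyadic $D'\gg D$. This completes Step 1.

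\emph{Step 2.} Since $1\le\gamma(v)\ll T$, Step 1 proves \eqref{eq:tight} when $D\ge(\log T)^8$. For smaller $D$ it is then enough, by dyadic summation, to count the points of $\mathcal S$ with $\|v_P\|\ge T/(2D)$. Place each of them in a generic frame as at the start of the proof. By Lemma \ref{lem:count}, the number with $D^{C_2}\le\beta(v)\le T\exp(-D^{1/8})$ is
\[
\ll D^C\bigl(D^{-cC_2}+D^{(1-c/\kappa)/8}\bigr)T^{n-2},
\]
where the second term is absent in case I. Choose $C_2$ large and $\kappa$ small, in terms of $d$, so that this is $O(T^{n-2}/D)$. For the remaining points, Lemma \ref{lem:compare} confines $\gamma(v)$ to $O(D^{1/8})$ dyadic ranges. Step 1 applies to each range.
\end{proof}

\subsection{The limit measure.}
Consider the following measures on $\R^s\times V$:
\[
\sigma_T=T^{2-n}\sum_{v\in X(\Z)}\delta_{(M(v),\,v/T)}.
\]
By Proposition \ref{prop:tight} they are uniformly bounded on compact sets. Let $\sigma$ be a vague limit along a sequence $T\to\infty$. It is supported on $\R^s\times\mathcal C$, where $\mathcal C=\{x\in W:Q(x)=0\}$. By the same proposition it gives no mass to the set $x_P=0$. So it is determined by its restrictions to the charts $B(x,e')>0$ of the generic frames. In such a chart we use the coordinates $(z,\lambda,y)$ on $\R^s\times\mathcal C$, where $x=\lambda u_{-y}e$.

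Let $\Pi=v+I$ be an exceptional flat. No non-zero rational linear form on $I$ vanishes on $E$. By the Kronecker--Weyl theorem, or by Poisson summation, the part of $\sigma_T$ coming from $\Pi$ therefore converges to the measure
\[
\sigma_\Pi(\Phi)=\|w_I\|^{-1}\int_{E'}\int_E\Phi(M(v+x'),x)\,dx\,dx'.
\]
The radical of $Q|_W$ is a proper subspace of $E$, so $\sigma_\Pi$ is also carried by the charts. We claim that in each chart
\begin{equation}\label{eq:limit}
\sigma=\sigma_0+\sum_\Pi\sigma_\Pi,\qquad d\sigma_0=b\,\lambda^{n-3}\,dz\,d\lambda\,dy,
\end{equation}
where $b\in(0,\infty)$ does not depend on the sequence.

It is enough to test \eqref{eq:limit} on functions $\Phi=\varphi(\lambda,z)\psi(y)$, where $\varphi\in C_c((0,\infty)\times\R^s)$ and $\psi\in C_c(W')$ are non-negative and not zero. Choose $\chi\in C_c(W')$ with $\chi\ge0$ and $\int\chi=1$. In the coordinates \eqref{eq:coords} define $f\in C_c(X)$ and its transform by
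\[
f(v)=\varphi(\lambda,z)\lambda^{n-2}\chi(\lambda y),\qquad\widehat f(g\Gamma)=\sum_{v\in X(\Z)}f(gv).
\]
A change of variables gives, uniformly in $v$,
\begin{equation}\label{eq:unfold}
\int_{W'}\psi(y')f(a_Tu_{y'}v)\,dy'=T^{2-n}\varphi(\lambda/T,z)\bigl(\psi(y)+o(1)\bigr).
\end{equation}
Only points with $\lambda\asymp T$ and bounded $y,z$ matter here. They have norm $O(T)$, so there are $O(T^{n-2})$ of them. Summing over $v$, we find that along our sequence
\[
\sigma(\Phi)=\lim\int_{W'}\psi(y)\widehat f(a_Tu_y\Gamma)\,dy.
\]

\emph{The lower bound.} Apply Theorem \ref{thm:ergodic} to compactly supported truncations of $\widehat f$. This gives $\sigma(\Phi)\ge\int\psi\,dy\int\widehat f\,d\mu$, and in particular $\widehat f$ is integrable. The functional $f\mapsto\int\widehat f\,d\mu$ defines a non-zero measure on $X$, which is thus finite on some non-empty open set. It is invariant under the group $\pm G$, which is transitive on $X$. So it is a finite positive multiple of the invariant measure (cf. the Siegel formula in \cite[Section 5.3]{S2}). In the coordinates \eqref{eq:coords} that measure is $\lambda^{n-3}d\lambda\,dy\,dz$. Hence $\int\widehat f\,d\mu=b\int\varphi\,\lambda^{n-3}d\lambda\,dz$ for a constant $b$, and $\sigma\ge\sigma_0$.

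Distinct exceptional flats with the same $E$ are disjoint, so $\sigma$ also dominates the sum of their measures. These sums, for the various $E$, are singular with respect to each other. They are singular with respect to $\sigma_0$ because $\dim E<\dim\mathcal C$. Therefore $\sigma\ge\sigma_0+\sum_\Pi\sigma_\Pi$.

\emph{The upper bound.} Fix a large $K$, and divide the points which contribute to $\sigma_T(\Phi)$ into three classes.

Suppose first that $\beta(v)\le K$. Then the integrand in \eqref{eq:unfold} is supported where $\alpha(a_Tu_{y'})\ll K$. For this class we may therefore replace $\widehat f$ by a compactly supported truncation. By Theorem \ref{thm:ergodic} the class contributes at most $\sigma_0(\Phi)+o(1)$.

The points with $K<\beta(v)\le T/K$ contribute $O(K^{-c}+1/\log K)$, by Lemma \ref{lem:count} and the inequality $c/\kappa\ge2$.

Finally let $\beta(v)>T/K$. Lemma \ref{lem:flat} and \eqref{eq:wedge} give a flat $v+I$ with $\|w_I\|\ll K$ and $\dist(u_{-y}e,I)\ll K/T$. As $v=\lambda u_{-y}e+O(1)$, we have $\dist(v,I)\ll K$. So these points lie on a finite set of flats which does not depend on $T$. On each flat they stay within a bounded distance of $I\cap W$. If $\dim(I\cap W)\le n-3$, there are $O(T^{n-3})$ of them. Otherwise $\dim(I\cap W)=n-2$, and they lie on finitely many translates of the smallest rational subspace containing $I\cap W$. These translates are exceptional flats. So the third class contributes at most $\sum_\Pi\sigma_\Pi(\Phi)+o(1)$.

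Letting $K\to\infty$ proves \eqref{eq:limit}.

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
By \eqref{eq:limit} all the limits $\sigma$ coincide. So $\sigma_T$ converges to the locally finite measure $\Vol\otimes\varrho+\sum_\Pi\sigma_\Pi$, where $\varrho$ is a non-zero measure on $\mathcal C$, homogeneous of degree $n-2$. By homogeneity the limit gives no mass to $\R^s\times\{\|x\|=1\}$. Evaluating on $R\times\{\|x\|\le1\}$ gives the asymptotic formula with $C_0=\varrho\{\|x\|\le1\}$, and shows that $\nu$ is locally finite. Lastly, flats have dimension at most $d-3$. So $\nu_\Pi$ is carried by an affine subspace of dimension at most $s-1$, and $\nu$ is singular.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
The space $\cP$ is defined over a number field. By Liouville's inequality an irrational pair is thus of every type $\kappa>0$. Away from the split cone, Theorem \ref{thm:B} gives equidistribution exactly when $\nu=0$. On the split cone every rational isotropic plane meets $W$ in a line, so there are exceptional flats, and equidistribution fails by Proposition \ref{prop:split} below.
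\end{proof}

\section{Counterexamples.}\label{sec:counter}

We first show that Theorem \ref{thm:A} covers all cases in which irrationality alone suffices.

\begin{prop}
Suppose that $r_1=2$ and that there is a flat of dimension $d-s-2$. Then there is $g\in O(Q)$ such that $(Q,Mg^{-1})$ is irrational but the values of $Mg^{-1}$ are not equidistributed.
\end{prop}

\begin{proof}
Let $v+I$ be the flat. The space $W$ has a totally isotropic subspace of dimension $n-2$, so by Witt's theorem we may assume that $I\subset W$. Let $G_I$ be the identity component of the stabiliser of $I$. As $I$ is larger than the radical of $Q|_W$, there are $x\in I$ and $w\in W$ with $B(x,w)=1$. For every $y\in V$ the element $x\wedge y$ lies in the Lie algebra of $G_I$, and it sends $w$ to $B(w,y)x-y$. Hence the spaces $gW$, for $g\in G_I$, span $V$.

These spaces all contain $I$, so a matrix which is scalar on each of them is scalar. A given non-scalar matrix is thus scalar on $gW$ only for $g$ in a proper analytic subset of $G_I$. By \eqref{eq:S}, $(Q,Mg^{-1})$ is irrational for almost every $g\in G_I$. But $Mg^{-1}$ is constant on $v+I$, so a single value is taken at $\gg T^{n-2}$ points.
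\end{proof}

The next example is a quantitative form of the constructions in \cite{EMM1} and \cite[Section 6]{S2}.

\begin{prop}
Let $Q=x_1x_2-x_3x_4+x_5^2$ and $a=0$. There is a linear form $M=x_5-\theta x_1$ such that $(Q,M)$ is of type $5$ and $N([-1,1],T)/T^2$ is unbounded.
\end{prop}

\begin{proof}
The signature on the kernel is $(2,2)$. Choose $\theta\in(0,1)$ whose convergents $p_j/q_j$ satisfy $q_{j+1}\asymp\exp(q_j^5)$. Then $\dist(k\theta,\Z)\gg\exp(-|k|^5)$ for integers $k\ne0$.

Suppose that an integral form $Q'$, not proportional to $Q$, is within a small distance $\delta$ of $bQ+b'M^2$. The coefficients of $x_3x_4$ and $x_5^2$ show that $b$ and $b'$ are within $O(\delta)$ of integers $k_0$ and $k$, with $|k|\ll\|Q'\|$. If $k$ were zero we would have $Q'=k_0Q$. The coefficient of $x_1x_5$ gives $\dist(2k\theta,\Z)\ll\delta$. So the pair is of type $5$.

Now put $p=p_j$, $q=q_j$ and $T=q_{j+1}$. Take integers $1\le y_i\le T/(5q^2)$ with $y_1y_2=y_3y_4$. The vector
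\[
(q^2y_1,\ y_2-p^2y_1,\ qy_3,\ qy_4,\ pqy_1)
\]
is a zero of $Q$ of norm at most $T$, at which $|M|=q|p-q\theta|y_1\le1$. The equation $y_1y_2=y_3y_4$ has $\gg Y^2\log Y$ solutions in $[1,Y]^4$. Hence $N([-1,1],T)\gg q^{-4}T^2\log T\gg qT^2$.
\end{proof}

\begin{prop}\label{prop:split}
On the split cone, $N([-1,1],T)/T\to\infty$ for every linear form $M$.
\end{prop}

\begin{proof}
Identify $V$ over $\Q$ with $\R^2\otimes\R^2$, so that $Q$ is the determinant. For primitive $p\in\Z^2$, taken up to sign, the planes $p\otimes\R^2$ are flats of covolume $\asymp\|p\|^2$ which meet only at $0$. In each of them the symmetric convex set $\{|M(x)|\le1,\ \|x\|\le T\}$ has area $\gg T$. By van der Corput's convex body theorem it contains $\gg T/\|p\|^2$ integer points. The series $\sum\|p\|^{-2}$ diverges.
\end{proof}

\end{document}
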